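\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\FF{{\mathbb F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\WW{{\mathbb W}}
\newcommand\CI{{\mathbb C}_\infty}
\newcommand\cK{{\mathcal K}}
\newcommand\cF{{\mathcal F}}
\newcommand\cB{{\mathcal B}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cJ{{\mathcal J}}
\newcommand\D{{\mathcal D}}
\newcommand\pit{\tilde{\pi}}
\newcommand\eps{\varepsilon}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}\begin{document}

\title[A Schanuel theorem for the Carlitz period]{A Schanuel theorem for the Carlitz period and its hyperderivatives}
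\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We regard the Carlitz period as a function of $\theta$, and study its values and hyperderivatives at finitely many arbitrary points of its domain, with arbitrary finite constant fields. The main theorem is a sharp lower bound of Schanuel type for the transcendence degree of the field that they generate together with the points. For $l$ pairwise algebraically independent points and hyperderivatives of order at most $n$, the bound is $1+l(n+1)$. The case of one point is Maurischat's hypertranscendence theorem. We determine the functional equations which lower the bound at special points, and we deduce an Ax--Schanuel theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Transcendence theory over the field $K=\FF_q(\theta)$ of characteristic $p$ began with the period of the Carlitz module,
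\[ \pit_q=\lambda_\theta\,\theta\prod_{j\geq1}(1-\theta^{1-q^j})^{-1},\qquad \lambda_\theta^{q-1}=-\theta, \]
which is transcendental over $K$ by a theorem of Wade \cite{Wad41}. It lies in the completed algebraic closure $\CI$ of $K_\infty=\FF_q\ls{1/\theta}$. The operators $\partial_\theta^{(n)}:\theta^m\mapsto\binom mn\theta^{m-n}$ extend to $K_\infty(\lambda_\theta)$, so one can differentiate $\pit_q$. One can also vary $q$. The following results are known in these two directions.

\begin{thm*}
\begin{enumerate}
\item (Maurischat, see \cite[Thm.~2.1]{Mau22})\\
The elements $\partial_\theta^{(n)}(\pit_q)$, $n\geq0$, are algebraically independent over $K$.
\item (Denis, see \cite{Den98})\\
The elements $\pit_p,\pit_{p^2},\pit_{p^3},\ldots$ are algebraically independent over $K$.
\end{enumerate}
\end{thm*}

The orders $n<p$ in (1) are due to Denis \cite{Den00}, and unpublished work of Brownawell and van der Poorten on (1) is reported in \cite{Pel17}. Namoijam \cite{Nam25} extended (1) to periods and logarithms of Drinfeld modules, and Maurischat and Namoijam \cite{MN26} extended it to periods of Anderson modules with open Galois image. For extensions of (2), see \cite{CPY11} and \cite{HM24}. In all of these results the element $\theta$ is fixed. The same is true of the Schanuel problem for the Carlitz exponential, which is discussed in \cite{Pel17} and \cite{AG26}.

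In this paper we let $\theta$ vary. For $x\in\CI$ with $|x|>1$, let $\pit_q^{[b]}(x)$ be the result of substituting $x$ for $\theta$ in $\partial^{(b)}_\theta(\pit_q)$, and put $\pit_q(x)=\pit_q^{[0]}(x)$. These are the Carlitz period of $\FF_q[x]$ and its hyperderivatives, and they are well defined up to a factor in $\FF_q^\times$. Now take powers $q_1,\ldots,q_l$ of $p$ and any $x_1,\ldots,x_l\in\CI$ with $|x_i|>1$, and put
\[ K_i=\FF_{q_i}(x_i),\qquad E_n=\FF_p\bigl(x_i,\ \pit_{q_i}^{[b]}(x_i)\ \big|\ 1\leq i\leq l,\ 0\leq b\leq n\bigr). \]
Transcendence degrees without a subscript are taken over $\FF_p$.

\begin{thm}\label{thm:intro-generic} (see Corollary~\ref{cor:generic})\\
Assume that for all $i\neq j$, either $x_i$ and $x_j$ are algebraically independent over $\FF_p$, or $K_iK_j$ has separable degree at least $l$ over one of $K_i$ and $K_j$. Then for all $n\geq0$,
\[ \trdeg E_n\geq1+l(n+1). \]
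\end{thm}

For $l=1$ this is Maurischat's theorem. The bound is attained for all $l$ and $n$, for instance at the iterates
\[ \theta,\quad \pit_q(\theta),\quad \pit_q(\pit_q(\theta)),\quad\ldots \]
In particular, all values $\pit_q^{[b]}(x_i)$ at these points are algebraically independent over $K$ (Corollary~\ref{cor:examples}).

Some hypothesis is needed, since $\pit_q$ satisfies functional equations (Example~\ref{ex:relations}). They are governed by a lattice. If $\sigma$ is an automorphism of one of the algebraic closures $\bar K_1,\ldots,\bar K_l$, define $\eps(\sigma)\in\{0,1\}^l$ by
\[ \eps_i(\sigma)=1\iff\text{$K_i$ lies in the domain of $\sigma$ and is fixed pointwise.} \]
Let $M\subseteq\ZZ^l$ be the subgroup generated by all $\eps(\sigma)$. Let $r$ be its rank, and let $P_1,\ldots,P_r$ be the $p$-parts of its $r$ elementary divisors in $\ZZ^l$. Put
\[ m_n=\sum_{a=1}^r\bigl(1+\lfloor n/P_a\rfloor\bigr). \]
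Our main theorem has no hypothesis on the points.

\begin{thm}\label{thm:intro-main} (see Theorem~\ref{thm:main})\\
For all $n\geq0$, one has
$1+m_n\leq\trdeg E_n\leq\trdeg\FF_p(x_1,\ldots,x_l)+m_n$.
\end{thm}

So apart from the functional equations, at most $\trdeg\FF_p(x_1,\ldots,x_l)-1$ independent relations can occur, however large $n$ is. If all $x_i$ lie in $\bar K$, the two bounds agree.

The proof in \cite{Mau22} passes from hyperderivatives of $\pit_q$ to those of the entire function $\Omega(t)$, and then uses prolongations \cite{Mau18} and the theorem of Papanikolas \cite{Pap08}. We keep the first step. Papanikolas' theorem needs a system defined over a single field $\bar K$, so it does not apply to algebraically independent points. We use a dimension count instead, which gives the lower bound up to an additive constant independent of $n$. The constant is then removed by differentiating: one relation too many would produce unboundedly many more.

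The count belongs to Mahler's method (see \cite{Nis96}), which Denis brought to this subject. We deal with very well approximable points by passing to a best approximating variety, an idea familiar from Philippon's criterion \cite{Phi86}. The independence of the underlying functions comes from the torsor argument of difference Galois theory \cite{vdPS97}, \cite[\S4]{Pap08} and from a study of poles along orbits, as in the proof of H\"older's theorem in \cite{HS08}. No earlier transcendence theorem is used.

Theorem~\ref{thm:intro-main} also implies an analogue of the theorem of Ax \cite{Ax71}. For a related result on Euler's gamma function, see \cite{DVP25}.

\begin{thm} (see Theorem~\ref{thm:ax})\\
Let $x_1,\ldots,x_l$ be non-constant analytic functions on a closed polydisc over $\CI$, with $|x_i|>1$ everywhere and with Jacobian matrix of rank $\rho$. Then
\[ \trdeg_{\CI}\CI\bigl(x_i,\ \pit_{q_i}^{[b]}(x_i)\ \big|\ i\leq l,\ b\leq n\bigr)\geq\rho+m_n. \]
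\end{thm}

Section~\ref{sec:basics} collects notation and the properties of $M$. In Section~\ref{sec:functional} we find the functional equations and prove that the functions are otherwise independent. The main theorem is proved in Section~\ref{sec:main}, and its consequences are drawn in Section~\ref{sec:consequences}.

\section{Notation and basic facts}\label{sec:basics}

\subsection{Fields and series}

We write $x=(x_1,\ldots,x_l)$. The separable degree of a field extension is denoted by $[\ :\ ]_s$, and is $\infty$ for a transcendental extension. We also use the following objects.

\medskip
\noindent\begin{tabular}{p{2cm}p{9.8cm}}
$k$ & a finite field with $p^e$ elements containing all $\FF_{q_i}$,\\
$\cK=k\ls u$ & a local field, with valuation $\ord$ such that $\ord u=1$,\\
$F$ & a perfect field containing $k$,\\
$\cF$ & the perfect closure $\bigcup_aF\ls{u^{1/p^a}}$ of $F\ls u$,\\
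$\tau$ & the $F$-automorphism of $\cF$ given by substituting $u^{p^e}$ for $u$.
\end{tabular}
\medskip

The valuation $\ord$, trivial on $F$, extends uniquely to $\bar\cF$. The fields $F$ and $\cK$ are linearly disjoint over $k$. The fixed field of $\tau$ is $F$, and on the perfect closure $\cK^{\rm perf}$ of $\cK$, the map $\tau$ is the $p^e$-th power map. We put
\[ \Omega_i(T)=\prod_{j\geq1}\bigl(1-T/x_i^{q_i^j}\bigr),\qquad \Pi_i=\Omega_i(x_i). \]
The element $\Pi_i$ and its hyperderivatives $\Pi_i^{[b]}$ with respect to $x_i$ are power series in $1/x_i$ over $\FF_p$. Since $\pit_{q_i}(x_i)\Pi_i$ is separable algebraic over $K_i$, replacing $\pit_{q_i}^{[b]}(x_i)$ by $\Pi_i^{[b]}$ in the definition of $E_n$ does not change $\bar E_n$. We make this replacement until the end of Section~\ref{sec:main}.

\subsection{Hyperdifferential operators}

Let $z\in\cK\setminus\cK^p$. For each power $P$ of $p$, the elements $1,z,\ldots,z^{P-1}$ form a basis of $\cK$ over $\cK^P$. Hence there is a unique ring homomorphism
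\[ \D_z:\cK\to\cK\ps X,\qquad f\mapsto\sum_{b\geq0}\partial_z^{(b)}(f)X^b, \]
with $\partial_z^{(0)}={\rm id}$ and $\D_z(z)=z+X$. We need three standard rules.
\begin{enumerate}
\item[(D1)] If $f=\sum_{\mu<P}z^\mu f_\mu^P$, then $\D_z(f)=\sum_\mu(z+X)^\mu\D_z(f_\mu)^P$. So the $\partial_z^{(b)}(f)$ with $b<P$ span the same $k(z)$-space as the $f_\mu^P$. Moreover, $f\in\cK^P$ if and only if $\D_z(f)\equiv f\bmod X^P$.
\item[(D2)] If also $z'\in\cK\setminus\cK^p$, then $\D_z(f)$ is obtained from $\D_{z'}(f)$ by substituting for $X$ the series $\D_z(z')-z'$, whose linear term is non-zero.
\item[(D3)] If $L\subseteq\cK$ is separable algebraic over $k(w_1,\ldots,w_s)$, then the $\partial_z^{(b)}(f)$ with $f\in L$ and $b<N$ lie in $L(\partial_z^{(b)}(w_j)\mid j\leq s,\ b<N)$.
\end{enumerate}
Since $z\notin\cK^p$, every element of $\cK$ that is algebraic over $k(z)$ is separable over $k(z)$.

\subsection{The lattice of a tuple}

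The definition of $M=M(x)$ makes sense for any transcendental elements $x_i$ of a field containing $k$, and depends only on their algebraic relations over $k$. It is unchanged if some $x_i$ is replaced by $x_i^p$.

A \emph{block} is a class of indices for the relation $\bar K_i=\bar K_j$. For a set $I$ of indices, let $M_I\subseteq\ZZ^I$ be the lattice of $(x_i)_{i\in I}$. Then $M$ is the direct sum of the $M_I$ over the blocks. If $L$ is a finite extension of every $K_i$, $i\in I$, then $M_I$ is generated by the vectors $(\eps_i(\sigma))_{i\in I}$ of the embeddings $\sigma:L\to\bar L$, because each of these extends to an automorphism of $\bar L$.

\begin{lem}\label{lem:split}
Partition $\{1,\ldots,l\}$ into sets $I$, and for each $I$ let $L_I$ be a field of degree at most $C$ over every $K_i$, $i\in I$. Assume that for $I\neq I'$, the field $L_IL_{I'}$ has separable degree at least $lC$ over one of $L_I$ and $L_{I'}$. Then $M=\bigoplus_IM_I$.
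\end{lem}

\begin{proof}
We may assume that there is only one block. Clearly $M\subseteq\bigoplus M_I$. Let $L$ be the compositum of the $L_I$. Number the sets as $I_1,I_2,\ldots$ and their fields as $L_1,L_2,\ldots$, so that $[L:L_c]_s$ is non-increasing in $c$. Then $[L_cL_{c'}:L_c]_s\geq lC$ whenever $c<c'$.

Let $\sigma:L_c\to\bar L$ be an embedding. For $c'>c$, the extensions of $\sigma$ to $L$ induce at least $lC$ different embeddings of $L_{c'}$, each equally often. At most $C$ of these fix a given $K_j$ with $j\in I_{c'}$. There are fewer than $l$ indices $j$ in the sets after $I_c$, so some extension of $\sigma$ fixes none of these $K_j$. Hence $M_{I_c}\subseteq M+M_{I_1}+\cdots+M_{I_{c-1}}$, and we conclude by induction on $c$.
\end{proof}

\begin{lem}\label{lem:stable}
Let $x$ be a tuple in a valued field containing $k$, with all $|x_i|>1$. Let $x'$ satisfy, within each block of $x$, all polynomial relations over $k$ that $x$ satisfies. If $x'$ is close enough to $x$, then $M(x')=M(x)$.
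\end{lem}

\begin{proof}
We may assume $|x_i'|=|x_i|$. Then $x_i'$ is transcendental, so for each block $I$ of $x$ the field $k(x_i'\mid i\in I)$ is isomorphic to $k(x_i\mid i\in I)$ via $x_i'\mapsto x_i$. It suffices to show that these fields satisfy the hypothesis of Lemma~\ref{lem:split}.

If they do not, there are $i,j$ in different blocks of $x$ such that $L=k(x_i',x_j')$ has separable degree at most $C'$ over both $k(x_i')$ and $k(x_j')$, where $C'$ is independent of $x'$. Write $x_i'=y^{p^a}$ and $x_j'=z^{p^b}$ with $y,z\in L\setminus L^p$. One of $a,b$ is zero, and $G(y,z)=0$ for a non-zero polynomial $G$ over $k$ of degree at most $C'$ in each variable. Two monomials of $G$ have the same absolute value at $(y,z)$, so $\log|y|/\log|z|$ lies between $1/C'$ and $C'$. This bounds $a+b$. Thus $(x_i',x_j')$ is a zero of a non-zero polynomial over $k$ of bounded degree. There are finitely many such polynomials, and none of them vanishes near $(x_i,x_j)$.
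\end{proof}

\subsection{Reduction to a local field}

We say that $x$ is in \emph{standard position} if $x_i\in\cK\setminus\cK^p$ and $\ord x_i<0$ for all $i$. In that case $\Pi_i^{[b]}=\partial_{x_i}^{(b)}(\Pi_i)$.

\begin{lem}\label{lem:local}
Let $x\in\CI^l$ with all $|x_i|>1$. After enlarging $k$, there is a tuple in standard position with the same lattice $M$, and the same values of $\trdeg\FF_p(x)$ and of all $\trdeg E_n$.
\end{lem}

\begin{proof}
Let $R$ be the image of $k\ps{T_1,\ldots,T_l}\to\CI$, $T_i\mapsto1/x_i$. It is a complete local domain, hence finite over a subring $R_0=k\ps{z_1,\ldots,z_d}$. The subring $R_1$ generated over $k$ by all $1/x_i$ and $\Pi_i^{[b]}$ is countable, and each non-zero element of $R_1$ divides in $R$ a non-zero element of $R_0$. By Baire's theorem, there is a point of $(uk\ps u)^d$ at which none of these countably many elements of $R_0$ vanishes.

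Evaluation at this point extends to a homomorphism from $R$ to the valuation ring of a finite extension of $k\ls u$. This homomorphism is local, hence continuous, and it is injective on $R_1$. Calling the finite extension $\cK$, we may therefore assume $x\in\cK^l$. Finally, replacing $x_i$ by $x_i^{1/p}$ replaces $\Pi_i^{[b]}$ by its $p$-th root. We do this until $x_i\notin\cK^p$.
\end{proof}

\section{Functional equations and functional independence}\label{sec:functional}

Let $x$ be in standard position. Let $F$ be algebraically closed, and let $t\in F^l$ be a \emph{copy} of $x$, meaning that $x_i\mapsto t_i$ defines a $k$-isomorphism $k(x)\to k(t)$. For $j\geq1$ put
\[ g_{i,j}=\begin{cases}1-t_i/x_i^{p^j}&\text{if $p^j$ is a power of $q_i$,}\\ 1&\text{otherwise.}\end{cases} \]
Then $\Omega_i(t_i)=\prod_jg_{i,j}$ and $\tau(g_{i,j})=g_{i,j+e}$ in $\cF$.

For a block $I$, put $L=L_I=k(x_i\mid i\in I)$ and $L^t=k(t_i\mid i\in I)$, and let $z_I$ be one of the $x_i$, $i\in I$. By (D3), $\D_{z_I}$ maps $L$ into $L\ps X$. We transport this map to $L^t$ and extend it $L$-linearly to $L^tL={\rm Frac}(L^t\otimes_kL)$. The result is denoted by $\D_t$. The series $\delta_i=\D_t(t_i)-t_i\in XL^t\ps X$ has a non-zero linear term, and
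\begin{equation}\label{eq:logder}
\D_t(g_{i,j})/g_{i,j}=1-\delta_i/(x_i^{p^j}-t_i)\qquad\text{if }g_{i,j}\neq1.
\end{equation}

A \emph{point} of the block is a $k$-embedding $\iota:L\to\overline{L^t}\subseteq F$. Localizing $L^t\otimes_kL$ at the kernel of $f\otimes g\mapsto f\iota(g)$ gives a discrete valuation ring $\cO_\iota$, with valuation $v_\iota$, such that $\D_t(\cO_\iota)\subseteq\cO_\iota\ps X$. We fix an isomorphism $\overline{L^t}\cong\bar L$ extending $L^t\cong L$. For $j\in\ZZ$, the map $f\mapsto\iota(f)^{p^j}$ then becomes an embedding $\sigma_{\iota,j}:L\to\bar L$. Every embedding is of this form with $1\leq j\leq e$, where $j$ is determined by the restriction to $k$.

\begin{lem}\label{lem:divisor}
For $i\in I$ and $j\geq1$ one has $v_\iota(g_{i,j})=\eps_i(\sigma_{\iota,j})$. For a given point $\iota$, there is at most one $j\in\ZZ$ with $\eps(\sigma_{\iota,j})\neq0$.
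\end{lem}

\begin{proof}
The embedding $\sigma_{\iota,j}$ fixes $\FF_{q_i}$ pointwise if and only if $p^j$ is a power of $q_i$. It fixes $x_i$ if and only if $x_i^{p^j}-t_i$ vanishes at $\iota$. Such a zero is simple, because the linear term of $\delta_i$ is a unit in $\cO_\iota$.

Since $L$ is separable over each $K_i$, an embedding with $\eps(\sigma)\neq0$ satisfies $\sigma(L)^{\rm sep}=L^{\rm sep}$. The second claim follows, as the fields $(L^{\rm sep})^{p^j}$ are distinct.
\end{proof}

\begin{lem}\label{lem:power}
Let $\nu\in\ZZ^I$, $j\geq1$ and $g=\prod_{i\in I}g_{i,j}^{\nu_i}$. If $\langle\nu,M\rangle\subseteq P\ZZ$ for a power $P$ of $p$, then $\D_t(g)$ is a power series in $X^P$. If $\langle\nu,M\rangle=0$, then $g\in L$.
\end{lem}

\begin{proof}
Let $0<b<P$, and let $f$ be the coefficient of $X^b$ in $\D_t(g)/g$. By \eqref{eq:logder}, $f$ is a polynomial over $L^t$, without constant term, in the elements $1/(x_i^{p^j}-t_i)$. So $\ord f>0$. Also, in the function field $L^tL/L^t$, the element $f$ can have poles only at the places $v_\iota$.

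At such a place, Lemma~\ref{lem:divisor} shows that $g$ is a $P$-th power times a unit $g_0$. Then $\D_t(g)/g\equiv\D_t(g_0)/g_0\bmod X^P$, so $f\in\cO_\iota$. Thus $f$ has no poles and lies in $F$, and $\ord f>0$ forces $f=0$. As $\partial^{(b+Pb')}=\partial^{(Pb')}\circ\partial^{(b)}$, the first claim follows.

If $\langle\nu,M\rangle=0$, we get $\D_t(g)=g$. The constant field of $\D_t$ is $L$.
\end{proof}

Apply the elementary divisor theorem to each block. This gives a basis $\nu_1,\ldots,\nu_l$ of $\ZZ^l$, each vector being supported on one block, with the following properties. For $a>r$ we have $\langle\nu_a,M\rangle=0$. For $a\leq r$ we have $\langle\nu_a,M\rangle\subseteq P_a\ZZ$, and
\begin{equation}\label{eq:onto}
M\to\FF_p^r,\quad \eps\mapsto\bigl(\langle\nu_a,\eps\rangle/P_a\bmod p\bigr)_{a\leq r}\quad\text{is surjective.}
\end{equation}
We write $z_a=z_I$ for the block $I$ of $\nu_a$.

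\begin{prop}\label{prop:generators}
There are $y_1,\ldots,y_r\in\cK$ such that for every $n$, the field $E_n$ has the same algebraic closure as the field generated over $k(x)$ by the $m_n$ elements
\[ \partial_{z_a}^{(b)}(y_a),\qquad 1\leq a\leq r,\quad 0\leq b\leq n/P_a. \]
\end{prop}

\begin{proof}
Put $U_a=\prod_i\Pi_i^{\nu_{a,i}}$. By (D2), and since the $\nu_a$ form a basis, $kE_n$ is generated over $k(x)$ by the coefficients of the series $\D_{z_a}(U_a)$ modulo $X^{n+1}$. Fix $a$, with block $I$, and put $g_j=\prod_ig_{i,j}^{\nu_{a,i}}$. Then $U_a=\prod_jg_j|_{t=x}$.

If $a>r$, all $g_j$ lie in $L_I$ by Lemma~\ref{lem:power}. Hence $g_{j+e}=g_j^{p^e}$, and $U_a=g_1\cdots g_e\,U_a^{p^e}$. So $U_a$ and its hyperderivatives are algebraic over $L_I$.

Let $a\leq r$. If $p^j\geq P_a$, then $\D_{z_a}(x_i^{p^j})\equiv x_i^{p^j}\bmod X^{P_a}$. Together with Lemma~\ref{lem:power}, this gives
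\[ \D_{z_a}(g_j|_{t=x})\equiv\D_t(g_j)|_{t=x}\equiv g_j|_{t=x}\mod X^{P_a}. \]
By (D1), $g_j|_{t=x}$ lies in the closed subfield $\cK^{P_a}$. Therefore $U_a=f_ay_a^{P_a}$ with $f_a\in L_I^\times$ and $y_a\in\cK$. The claim follows from $\D_{z_a}(U_a)=\D_{z_a}(f_a)\D_{z_a}(y_a)^{P_a}$.
\end{proof}

We turn to the independence of the functions. Define $\psi_{i,b}\in\cF$ by
\begin{equation}\label{eq:psi}
\Omega_i(t_i+X)=\sum_{b\geq0}\psi_{i,b}X^b.
\end{equation}

\begin{prop}\label{prop:functional}
Let $x$ be any tuple in $\cK^{\rm perf}$ with all $\ord x_i<0$, and let $t$ be a copy of $x$. Then for all $N$,
\[ \trdeg_{F(x)}F(x,\psi_{i,b}\mid i\leq l,\ b\leq N)\geq m_N-r. \]
\end{prop}

\begin{proof}
Raising $x_i$ and $t_i$ to the power $p^a$, $a\in\ZZ$, raises $\psi_{i,b}$ to the same power. So we may assume that $x$ is in standard position. Let $\cB\subseteq\cF$ be the perfect closure of $F(x)$. It satisfies $\tau(\cB)=\cB$.

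For $a\leq r$ put $h_a=\prod_i\prod_{j=1}^eg_{i,j}^{\nu_{a,i}}$. By Lemma~\ref{lem:power}, there is $\gamma_a\in1+X\cB\ps X$ with $\gamma_a^{P_a}=\D_t(h_a)/h_a$. The product $\Theta_a=\prod_{m\geq0}\tau^m(\gamma_a)$ converges coefficientwise in $F\ls{u^{1/P_a}}$, and
\[ \Theta_a^{P_a}=\prod_i\bigl(\Omega_i(t_i+\delta_i)/\Omega_i(t_i)\bigr)^{\nu_{a,i}}. \]
Hence the coefficients of $X^b$ in $\Theta_a$ with $1\leq b\leq N/P_a$ are algebraic over the field in the statement. There are $m_N-r$ of them. We show that even the coefficients with $1\leq b\leq N$ are algebraically independent over $\cB$.

\emph{Step 1: a relation gives an additive character.}
Let $\WW$ be the unipotent algebraic group over $F$ of series $1+c_1X+\cdots+c_NX^N$ modulo $X^{N+1}$. We have points $\Theta\in\WW^r(\cF)$ and $\gamma\in\WW^r(\cB)$ with $\Theta=\gamma\cdot\tau(\Theta)$. Let $Z$ be the Zariski closure of $\Theta$ over $\cB$, and assume $Z\neq\WW^r$. Since $\cB$ is perfect, $Z_\cF$ is reduced.

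From $Z=\gamma\cdot\tau(Z)$ we see that the ideal of $\Theta^{-1}Z_\cF$ is stable under $\tau$. Its reduced Gr\"obner basis is then fixed by $\tau$, so $\Theta^{-1}Z_\cF=H_\cF$ for a closed subvariety $H$ over $F$. For $h\in H(F)$ we have $\Theta h\in Z(\cF)$, hence $Zh\subseteq Z$, and hence $Hh\subseteq H$. A closed submonoid of an algebraic group is a subgroup, so $H$ is a proper subgroup of $\WW^r$.

As $\WW^r/H$ is unipotent and non-trivial, there is a non-zero homomorphism $\chi=(\chi_a)_a:\WW^r\to\mathbb G_{\rm a}$ over $F$ that vanishes on $H$. It is constant on $Z_\cF$, and so $\beta=\chi(\Theta)$ lies in $\cB$. Thus
\begin{equation}\label{eq:coboundary}
\chi(\gamma)=\sum_a\chi_a(\gamma_a)=\beta-\tau(\beta).
\end{equation}

\emph{Step 2: an orbit of divisors.}
By \eqref{eq:onto}, there are a block $I$ and an embedding $\sigma=\sigma_{\iota,j}$ of $L_I$, $1\leq j\leq e$, such that the integers $n_a=\langle\nu_a,\eps(\sigma)\rangle/P_a$ satisfy $\chi_\sigma:=\sum_an_a\chi_a\neq0$. For $m\in\ZZ$, let $\iota_m$ be the point $f\mapsto\iota(f)^{p^{em}}$.

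Choose a smooth affine $k$-variety $V$ with function field $k(x)$, on which all $x_i$ are regular, and which maps to a smooth curve with function field $L_I$. The $\iota_m$ are distinct $F$-points of this curve above its generic point. On $F(x)$, the map $\tau$ is the pullback by the $p^e$-Frobenius endomorphism ${\rm Fr}$ of $V_F$, which is a homeomorphism. Let $\Delta_0\subseteq V_F$ be a component of the fibre over $\iota$. Then $\Delta_m={\rm Fr}^m(\Delta_0)$ is a component of the fibre over $\iota_m$. The valuations of these prime divisors extend uniquely to $\cB$.

If $i\notin I$, then $x_i$ is transcendental over $L_I$, and therefore non-constant on each $\Delta_m$. So the series $\gamma_a$ of the other blocks have no pole along any $\Delta_m$. By Lemma~\ref{lem:divisor}, the series $\gamma_a$ of the block $I$ have no pole along $\Delta_m$ for $m\neq0$.

Now choose $i$ with $\eps_i(\sigma)=1$, and put $w=x_i^{p^j}-t_i$. By Lemma~\ref{lem:divisor} again, each $h_a$ of the block $I$ is $w^{n_aP_a}$ times a unit of $\cO_\iota$. So $\gamma_a$ is $(1-\delta_i/w)^{n_a}$ times a series without a pole along $\Delta_0$. Consequently, $\chi(\gamma)-\chi_\sigma(1-\delta_i/w)$ has no pole along $\Delta_0$. Every element of $\WW(F)$ is a polynomial in $\delta_i$ with constant term $1$, and so is a product of elements $1-c\delta_i$ with $c\in F$. Hence the polynomial $c\mapsto\chi_\sigma(1-c\delta_i)$ is not constant. We conclude that $\chi(\gamma)$ has a pole along $\Delta_m$ exactly for $m=0$.

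On the other hand, let $S$ be the finite set of those $m$ for which $\beta$ has a pole along $\Delta_m$. The corresponding set for $\tau(\beta)$ is $S-1$. If $S$ is empty, then $\beta-\tau(\beta)$ has no pole along any $\Delta_m$. Otherwise it has poles both for $m=\max S$ and for $m=\min S-1$. Either case contradicts \eqref{eq:coboundary}.
\end{proof}

\section{Joint hypertranscendence of Carlitz periods}\label{sec:main}

\begin{thm}\label{thm:main}
Let $x_1,\ldots,x_l\in\CI$ with $|x_i|>1$. Then for all $n\geq0$,
\[ 1+m_n\leq\trdeg E_n\leq\trdeg\FF_p(x)+m_n. \]
\end{thm}

By Lemma~\ref{lem:local}, we assume throughout this section that $x$ is in standard position. The upper bound then follows from Proposition~\ref{prop:generators}, and it remains to prove the lower bound. We put $\lambda=\max_i(-\ord x_i)$.

The objects below, including the field $F$, may depend on an integer $D$ that runs through an infinite set $\cS$. The lengths of tuples do not depend on $D$. Assertions are meant for all large $D\in\cS$.

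\begin{defn}
A quantity is \emph{moderate} if it is at most $D^C$ for some constant $C$. An element $\eta\in\bar\cF$ is \emph{negligible} if $\ord\eta\geq D^C$ for every constant $C$. In particular, $0$ is negligible.

A tuple $w$ of elements of $\cF$ of order at least $-\lambda$ is \emph{tame} over $F$ if $\ord G(w)$ is moderate whenever $G$ is a non-zero polynomial over $F$ of moderate degree. In that case, $\eta\in\bar\cF$ is \emph{moderately algebraic} over $w$ if $G(w,\eta)=0$ for some non-zero $G\in F[W,Y]$ of moderate degree. We call $G$ an \emph{equation} of $\eta$. By tameness, $G(w,Y)\neq0$.
\end{defn}

\begin{lem}\label{lem:tame}
Let $w$ be tame over $F$, and let $H$ be moderate.
\begin{enumerate}
\item Let $\eta_1,\ldots,\eta_s$ have equations of degree at most $H$. Let $\eta$ be a root of $G(w,\eta_1,\ldots,\eta_s,Y)\neq0$, where $G$ is a polynomial over $F$ of degree at most $H$. Then $\eta$ has an equation of degree at most $H^{s+1}$.
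\item If $\eta\neq0$ has an equation of degree at most $H$, then $\ord\eta\leq\ord G_0(w)+\lambda H$ for some non-zero $G_0\in F[W]$ of degree at most $H$. So an element which is both moderately algebraic and negligible is zero.
\item Let $y\in\cF$, and let $G(w,y)$ be negligible for a non-zero $G\in F[W,Y]$ of moderate degree. Then $G(w,Y)$ has a root $\eta\in\cF$ such that $y-\eta$ is negligible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $d$ be the length of $w$. The $s+1$ polynomials define a closed subset of $\mathbb A^{d+s+1}$ containing $(w,\eta_1,\ldots,\eta_s,\eta)$, and this point is isolated in its fibre over $\mathbb A^d$. So a component through the point has dimension at most $d$. Its degree is at most $H^{s+1}$ by B\'ezout's inequality \cite{Hei83}. Its projection to the coordinates $(W,Y)$ therefore lies in a hypersurface of degree at most $H^{s+1}$.

(2) After dividing by a power of $Y$, the equation reads $\sum_jG_j(w)\eta^j=0$ with $G_0\neq0$. The claim follows from $\ord G_j(w)\geq-\lambda H$.

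(3) The leading coefficient of $G(w,Y)$ has moderate order. Factoring $G(w,Y)$ into linear factors, we find a root $\eta\in\bar\cF$ with $y-\eta$ negligible. A conjugate $\eta^*$ of $\eta$ over $\cF$ has the same equation and the same distance from $y$. So $\eta-\eta^*=0$ by (1) and (2). As $\cF$ is perfect, $\eta\in\cF$.
\end{proof}

Nothing is known about how well $x$ can be approximated by algebraic varieties. The next lemma replaces $x$ by nearby points which satisfy a Liouville inequality with a fixed exponent.

\begin{lem}\label{lem:approx}
There are a constant $B\geq2$, an infinite set $\cS$, a subtuple $x_J$ of $x$ that is tame over $k$, and for $D\in\cS$ a tuple $x'$ in $\cK^{\rm perf}$, such that:
\begin{enumerate}
\item each $x_i'$ is moderately algebraic over $x_J$, each $x_i-x_i'$ is negligible, and $x'_J=x_J$;
\item if $c\in k[T_1,\ldots,T_l]$ has degree at most $D^2$ and $c(x')\neq0$, then $\ord c(x')\leq D^B$;
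\item $M(x')=M(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cJ$ be a family of subsets of $\{1,\ldots,l\}$. Call an integer $H\geq1$ \emph{$C$-good for $\cJ$} if for every $J\in\cJ$ there is a non-zero polynomial $G$ over $k$ with $\deg G\leq H$ and $\ord G(x_J)\geq H^C$. Choose $\cJ$ maximal with the property that for every $C$ there are infinitely many $C$-good integers. The empty family has this property, so $\cJ$ exists. Since $\emptyset\notin\cJ$, we can choose a maximal set $J$ not belonging to $\cJ$. For some $C_0$, only finitely many integers are $C_0$-good for $\cJ\cup\{J\}$.

Let $\cS=\{D_1<D_2<\cdots\}$, where $D_m$ is $m$-good for $\cJ$. Every moderate $H\geq D$ is then $C_0$-good for $\cJ$, but not for $\cJ\cup\{J\}$. This means that
\begin{equation}\label{eq:liouville}
\ord G(x_J)<H^{C_0}\quad\text{for all non-zero $G$ over $k$ with $\deg G\leq H$.}
\end{equation}
In particular, $x_J$ is tame. For $i\notin J$ we have $J\cup\{i\}\in\cJ$. So Lemma~\ref{lem:tame}(3), with $F=k$, provides $x_i'$ as in (1), with an equation of degree at most $D$.

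For $c$ as in (2), the element $c(x')$ has an equation of degree at most $H=D^{2(l+1)}$ by Lemma~\ref{lem:tame}(1). By Lemma~\ref{lem:tame}(2) and \eqref{eq:liouville}, its order is at most $H^{C_0}+\lambda H$. This proves (2).

If $c$ is one of finitely many generators of the ideal of relations of $x$ over $k$, then $c(x')$ is negligible, and hence zero by (2). Now (3) follows from Lemma~\ref{lem:stable}.
\end{proof}

We fix these data, and only afterwards an integer $N\geq0$. For each $D$, let $F$ be an algebraically closed field containing a copy $t$ of $x'$. Let $\Omega'_i$ and $\psi'_{i,b}$ be as in \eqref{eq:psi}, formed with $x'$ and $t$. The following lemma serves as our multiplicity estimate.

\begin{lem}\label{lem:multiplicity}
After shrinking $\cS$, there is a set $J'$ of at least $m_N-r$ pairs $(i,b)$ with $b\leq N$ such that the tuple $(x_J,\psi'_{J'})$ is tame over $F$.
\end{lem}

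\begin{proof}
Expanding coefficients in a $k$-basis of $F$ shows that $x_J$ is tame over $F$. We start with $w=x_J$ and go through the $\psi'_{i,b}$, $b\leq N$, in order of increasing $b$, adding some of them to $w$. We keep $w$ tame, and we keep all $x_i'$ and all series already treated moderately algebraic over $w$.

The quotient $\Omega'_i(T)/\tau(\Omega'_i)(T)$ is a fixed polynomial in $T$ and $1/x_i'$. Hence the next series $y=\psi'_{i,b}$ satisfies
\begin{equation}\label{eq:triangular}
\tau(y)=\alpha y+\beta,\qquad\ord\alpha=0,
\end{equation}
where $\alpha$ and $\beta$ are rational functions over $F$ of bounded degree in $x_i'$ and the series already treated. By Lemma~\ref{lem:tame}(1), $\alpha$ and $\beta$ are moderately algebraic over $w$. So are the entries of $\tau(w)$, by the earlier instances of \eqref{eq:triangular} and because $\tau(x_i)=x_i^{p^e}$.

If $(w,y)$ is tame, we add $y$ to $w$. Otherwise, after shrinking $\cS$, there is a non-zero $G$ of moderate degree such that $G(w,y)$ is negligible. Let $\eta\in\cF$ be the root given by Lemma~\ref{lem:tame}(3). Then $\tau(\eta)$ is a root of $G(\tau(w),Y)\neq0$, so it is moderately algebraic over $w$. Therefore
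\[ \tau(\eta)-\alpha\eta-\beta=\tau(\eta-y)-\alpha(\eta-y) \]
is both moderately algebraic and negligible, and so it vanishes. This gives $p^e\ord(\eta-y)=\ord(\eta-y)>0$, which forces $y=\eta$. Thus $y$ is moderately algebraic over $w$, and we leave $w$ unchanged.

At the end, $w=(x_J,\psi'_{J'})$, and all $\psi'_{i,b}$ with $b\leq N$ are algebraic over $F(w)$. Proposition~\ref{prop:functional}, applied to $x'$, and Lemma~\ref{lem:approx}(3) give $|J'|\geq m_N-r$.
\end{proof}

\begin{prop}\label{prop:bounded}
There is a constant $C$ such that $\trdeg E_N\geq m_N-C$ for all $N$.
\end{prop}

\begin{proof}
Let $s=\trdeg E_N$. We show that $|J'|\leq s+l(B+2)$. This suffices, because $B$ does not depend on $N$. Assume the contrary. The constants implied by $O(\cdot)$ may depend on $N$, but not on $D$.

Choose $Q=p^{em}$ with $D^{B+1}\leq Q<p^eD^{B+1}$, and define $v_{i,b}\in\cK$ by
\[ \sum_bv_{i,b}X^b=\tau^m(\Omega_i)(x_i+X)=\prod_{q_i^j>Q}\bigl(1-(x_i+X)/x_i^{q_i^j}\bigr). \]
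Since $Q>N$, this series is congruent modulo $X^{N+1}$ to $\D_{x_i}(\Pi_i)/\D_{x_i}(R_i)$. Here $R_i=\prod_{1<q_i^j\leq Q}(1-x_i^{1-q_i^j})$ is a polynomial in $1/x_i$ of degree at most $2Q$. So for $b\leq N$, the element $R_i^{N+1}v_{i,b}$ is a linear form in $\Pi_i^{[0]},\ldots,\Pi_i^{[N]}$, whose coefficients are polynomials in $1/x_i$ of degree $O(Q)$.

The monomials of degree at most $D$ in the $\Pi_i^{[b]}$, $b\leq N$, span a $k$-space of dimension $O(D^s)$. Multiplying by $\prod_iR_i^{(N+1)D}$, we see that the monomials of degree at most $D$ in the $v_{i,b}$, $b\leq N$, span a $k$-space of dimension
\[ O\bigl((DQ)^lD^s\bigr)=O\bigl(D^{s+l(B+2)}\bigr). \]
By our assumption, there is a non-zero polynomial $G$ over $k$ of degree at most $D$ with $G(v_{J'})=0$.

Let $\Psi_{i,b}\in k[T_i]\ps u$ be the coefficient of $X^b$ in $\Omega_i(T_i+X)$, and write
\[ G(\Psi_{J'})=\sum_{h\geq0}c_h(T_1,\ldots,T_l)\,u^h. \]
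The coefficient of $T_i^d$ in $\Psi_{i,b}$ has order at least $2^d-1$. In a term of total degree $d$ in a product of at most $D$ such series, one factor contributes degree at least $d/D$. Hence $\deg c_h\leq D\log_2(h+1)$. The relation $G(v_{J'})=0$ reads
\begin{equation}\label{eq:vanishing}
\sum_{h\geq0}c_h(x)\,u^{hQ}=0.
\end{equation}

The element $G(\psi'_{J'})$ has moderate order by Lemma~\ref{lem:multiplicity}. It differs from $\sum_hc_h(t)u^h$ by a negligible element, since $\psi'_{i,b}$ and $\Psi_{i,b}(t_i)$ are the values of one power series over $F$ at $1/x_i'$ and at $1/x_i$. So there is a least index $h_0$ with $c_{h_0}(t)\neq0$, and $h_0$ is moderate. As $t$ is a copy of $x'$, it is also the least index with $c_{h_0}(x')\neq0$. Because $h_0$ is moderate, $D\log_2(h_0+2)\leq D^2$. In particular,
\[ \ord\bigl(c_h(x)-c_h(x')\bigr)\geq\min_i\ord(x_i-x_i')-\lambda D^2\qquad(h\leq h_0). \]

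We now compare the terms of \eqref{eq:vanishing}. The sum of those with $h<h_0$ is negligible. The term with $h=h_0$ has order at most $h_0Q+D^B$ by Lemma~\ref{lem:approx}(2), and this is moderate. A term with $h>h_0$ has order at least $hQ-\lambda D\log_2(h+1)$. This bound increases with $h$, so it is at least
\[ (h_0+1)Q-\lambda D^2>h_0Q+D^B. \]
Thus the term with $h=h_0$ cannot cancel, which contradicts \eqref{eq:vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $y_a$ as in Proposition~\ref{prop:generators}, put
\[ s(N)=\trdeg k\bigl(x,\ \partial_{z_a}^{(b)}(y_a)\ \big|\ a\leq r,\ b<N\bigr). \]
Deleting a generator lowers a transcendence degree by at most one. So Propositions~\ref{prop:generators} and~\ref{prop:bounded}, applied with a sufficiently large order, give
\begin{equation}\label{eq:weak}
s(N)\geq rN-C\qquad\text{for all }N.
\end{equation}

Let $P>n$ be a power of $p$, and write $y_a=\sum_{\mu<P}z_a^\mu y_{a,\mu}^P$ with $y_{a,\mu}\in\cK$. By (D1), the field $L=k(x,y_{a,\mu}\mid a\leq r,\ \mu<P)$ has transcendence degree $s=s(P)$. As $x_1\notin L^p$, there is a separating transcendence basis $x_1,w_2,\ldots,w_s$ of $L$ over $k$. For $N\geq2$ put
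\[ L_N=L\bigl(\partial_{x_1}^{(b)}(w_j)\ \big|\ 2\leq j\leq s,\ b<N\bigr),\qquad\text{so that}\quad\trdeg L_N\leq1+(s-1)N. \]

By (D3), for every $f\in L$ the coefficients of $\D_{x_1}(f)$ modulo $X^N$ lie in $L_N$. Since $z_a\in L$, rule (D2) shows that the same holds for $\D_{z_a}(f)$. Taking $f=y_{a,\mu}$ and using (D1), we find that the coefficients of $\D_{z_a}(y_a)$ modulo $X^{PN}$ lie in $L_N$. With \eqref{eq:weak} this yields
\[ rPN-C\leq s(PN)\leq1+(s-1)N. \]
Letting $N\to\infty$ gives $s(P)\geq1+rP$. Finally, we delete the $rP-m_n$ generators $\partial_{z_a}^{(b)}(y_a)$ with $n/P_a<b<P$. By Proposition~\ref{prop:generators}, we obtain $\trdeg E_n\geq1+m_n$.
\end{proof}

\section{Explicit cases and analytic families}\label{sec:consequences}

We return to the original definition of $E_n$.

\begin{cor}\label{cor:generic}
If $\max\bigl([K_iK_j:K_i]_s,[K_iK_j:K_j]_s\bigr)\geq l$ for all $i\neq j$, then $\trdeg E_n\geq1+l(n+1)$ for all $n\geq0$.
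\end{cor}

\begin{proof}
Lemma~\ref{lem:split}, applied to the partition into single indices with $C=1$, gives $M=\ZZ^l$.
\end{proof}

\begin{cor}\label{cor:examples}
Each of the following two families is algebraically independent over $K$.
\begin{enumerate}
\item The elements $\pit_q^{[b]}(x_i)$ for $i\geq1$ and $b\geq0$, where $x_1=\theta$ and $x_{i+1}=\pit_q(x_i)$.
\item The elements $\pit_{p^f}^{[b]}(\theta^m)$ for $f,m\geq1$ with $p\nmid m$, and $b\geq0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The iterates are defined because $|\pit_q(x)|=|x|^{q/(q-1)}$. Assume inductively that $x_1,\ldots,x_l$ are algebraically independent over $\FF_p$. The field $E_n$ is generated by $\theta$ and the $l(n+1)$ elements $\pit_q^{[b]}(x_i)$. By Corollary~\ref{cor:generic}, these generators are algebraically independent. They include $x_1,\ldots,x_{l+1}$, so the induction continues.

(2) There is an automorphism of $\bar K$ which is the $p^f$-th power map on $\bar\FF_p$ and multiplies $\theta$ by a primitive $m$-th root of unity. It fixes $\FF_{p^{f'}}(\theta^{m'})$ pointwise if and only if $f'\mid f$ and $m\mid m'$. For any finite set of pairs $(f,m)$, suitably ordered, the vectors $\eps(\sigma)$ of these automorphisms form a unitriangular matrix. So $M=\ZZ^l$, and Theorem~\ref{thm:main} applies.
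\end{proof}

Both the rank of $M$ and its elementary divisors matter in Theorem~\ref{thm:main}.

\begin{exmp}\label{ex:relations}
Let all $q_i$ be equal to $q$.

(1) Let $q$ be odd and $x=(\theta,\ \theta^2,\ \theta+\theta^{-1},\ \theta-\theta^{-1},\ \theta^2+\theta^{-2})$. The four substitutions $\theta\mapsto\pm\theta^{\pm1}$ show that $M$ is the orthogonal complement of $(2,-1,-1,-1,1)$. So $\trdeg E_n=1+4(n+1)$, and the proof of Proposition~\ref{prop:generators} gives
\[ \frac{\pit_q(\theta)^2\,\pit_q(\theta^2+\theta^{-2})}{\pit_q(\theta^2)\,\pit_q(\theta+\theta^{-1})\,\pit_q(\theta-\theta^{-1})}\in\bar K. \]

(2) Let $V\subseteq\FF_q$ be an additive subgroup of order $p^2$. Take the points $x_A=\prod_{c\in A}(\theta+c)$ for the $p+2$ non-zero subgroups $A\subseteq V$. Then $M$ is generated by $(1,\ldots,1)$ and the sums $\mathbf e_A+\mathbf e_V$ of unit vectors with $A\neq V$, so it has index $p$. Hence
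\[ \trdeg E_n=2+(p+1)(n+1)+\lfloor n/p\rfloor. \]
Here the periods are algebraically independent, but a relation appears with their first derivatives.
\end{exmp}

Finally, let $\mathcal T$ be the Tate algebra of a closed unit polydisc over $\CI$, and let $x_1,\ldots,x_l\in\mathcal T$ be non-constant with $|x_i(z)|>1$ for all $z$. Each $x_i$ is a unit, hence a constant times an element at distance less than $1$ from $1$. So $\pit_{q_i}^{[b]}(x_i)\in\mathcal T$ is defined. We form $M$ and $m_n$ from the subfields $\FF_{q_i}(x_i)$ of ${\rm Frac}(\mathcal T)$.

\begin{thm}\label{thm:ax}
If the Jacobian matrix of $x_1,\ldots,x_l$ has rank $\rho$, then for all $n\geq0$,
\[ \trdeg_{\CI}\CI\bigl(x_i,\ \pit_{q_i}^{[b]}(x_i)\ \big|\ i\leq l,\ b\leq n\bigr)\geq\rho+m_n. \]
\end{thm}

\begin{proof}
Let $s$ be the left hand side. We may assume that $x_1,\ldots,x_\rho$ have a non-zero Jacobian minor of size $\rho$. They are then algebraically independent over $\CI$, and we complete them to a transcendence basis chosen among the given generators. Each generator satisfies a polynomial equation over this basis. The coefficients of these equations lie in a finitely generated field $k_0$ with $K\subseteq k_0\subseteq\CI$. Let $h\in\mathcal T\setminus\{0\}$ be the product of the minor and the leading coefficients of the equations. If $h(z)\neq0$ and $x_1(z),\ldots,x_\rho(z)\in\bar K$, then the values of the generators at $z$ have transcendence degree at most $s-\rho$ over $k_0$.

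Let $N\geq1$. By Baire's theorem, we can successively choose points $z_1,\ldots,z_N$ such that $h(z_j)\neq0$, evaluation at $z_j$ is injective on $k[x_1,\ldots,x_l]$, and each $x_i(z_j)$ is transcendental over $k(x(z_1),\ldots,x(z_{j-1}))$. The tuple $(x(z_1),\ldots,x(z_N))$ then has lattice $M^{\oplus N}$.

The map $(x_1,\ldots,x_\rho)$ is open near each $z_j$, and $\bar K$ is dense in $\CI$. So we can move the $z_j$ by an arbitrarily small amount to achieve $x_1(z_j),\ldots,x_\rho(z_j)\in\bar K$. The relations over $k$ within each block hold identically on the polydisc. By Lemma~\ref{lem:stable}, the lattice therefore does not change. Theorem~\ref{thm:main} for the resulting $Nl$ points gives
\[ 1+Nm_n\leq\trdeg k_0+N(s-\rho). \]
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{vdPS97}

\bibitem[AG26]{AG26}
\emph{From Ax--Schanuel to green fields in positive characteristic}. Preprint, arXiv:2612.38613, 2026.

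\bibitem[Ax71]{Ax71}
J.~Ax. On Schanuel's conjectures. \emph{Ann. of Math. (2)}, 93:252--268, 1971.

\bibitem[CPY11]{CPY11}
C.-Y.~Chang, M.~A.~Papanikolas, and J.~Yu. Frobenius difference equations and algebraic independence of zeta values in positive equal characteristic. \emph{Algebra Number Theory}, 5(1):111--129, 2011.

\bibitem[Den98]{Den98}
L.~Denis. Ind\'ependance alg\'ebrique de diff\'erents $\pi$. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 327:711--714, 1998.

\bibitem[Den00]{Den00}
L.~Denis. Ind\'ependance alg\'ebrique des d\'eriv\'ees d'une p\'eriode du module de Carlitz. \emph{J. Austral. Math. Soc. Ser. A}, 69(1):8--18, 2000.

\bibitem[DVP25]{DVP25}
L.~Di Vizio and F.~Pellarin. The Carlitz module and an Ax--Lindemann--Weierstrass theorem related to Euler's gamma function. Preprint, arXiv:2508.21237.

\bibitem[Hei83]{Hei83}
J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.}, 24:239--277, 1983.

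\bibitem[HM24]{HM24}
R.~Harada and D.~Matsuzuki. Hyperderivatives of the deformation series associated with arithmetic gamma values and characteristic $p$ multiple zeta values. Preprint, arXiv:2408.10730.

\bibitem[HS08]{HS08}
C.~Hardouin and M.~F.~Singer. Differential Galois theory of linear difference equations. \emph{Math. Ann.}, 342:333--377, 2008.

\bibitem[Mau18]{Mau18}
A.~Maurischat. Prolongations of $t$-motives and algebraic independence of periods. \emph{Doc. Math.}, 23:815--838, 2018.

\bibitem[Mau22]{Mau22}
A.~Maurischat. Algebraic independence of the Carlitz period and its hyperderivatives. \emph{J. Number Theory}, 240:145--162, 2022. arXiv:2104.02630.

\bibitem[MN26]{MN26}
A.~Maurischat and C.~Namoijam. Algebraic independence of periods of Anderson modules and their hyperderivatives. Preprint, arXiv:2609.24699, 2026.

\bibitem[Nam25]{Nam25}
C.~Namoijam. Algebraic relations among hyperderivatives of periods and logarithms of Drinfeld modules. \emph{Algebra Number Theory}, 19(7), 2025. arXiv:2103.09485.

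\bibitem[Nis96]{Nis96}
Ku.~Nishioka. \emph{Mahler functions and transcendence}. Lecture Notes in Math. 1631, Springer, 1996.

\bibitem[Pap08]{Pap08}
M.~A.~Papanikolas. Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms. \emph{Invent. Math.}, 171(1):123--174, 2008.

\bibitem[Pel17]{Pel17}
F.~Pellarin. On a variant of Schanuel conjecture for the Carlitz exponential. \emph{J. Th\'eor. Nombres Bordeaux}, 29(3):845--873, 2017.

\bibitem[Phi86]{Phi86}
P.~Philippon. Crit\`eres pour l'ind\'ependance alg\'ebrique. \emph{Publ. Math. IH\'ES}, 64:5--52, 1986.

\bibitem[vdPS97]{vdPS97}
M.~van der Put and M.~F.~Singer. \emph{Galois theory of difference equations}. Lecture Notes in Math. 1666, Springer, 1997.

\bibitem[Wad41]{Wad41}
L.~I.~Wade. Certain quantities transcendental over $GF(p^n,x)$. \emph{Duke Math. J.}, 8:701--720, 1941.

\end{thebibliography}

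\end{document}
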